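# Exact bosonic enhancement in the interaction blockade at fixed atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the interaction blockade, one atom out of $N$ oscillates between two wells, at a frequency expected to grow as $\sqrt N$ for bosons. In a real trap, changing $N$ also changes the bias and the interacting state, and this spoils the scaling. We propose to hold $N$ and the trap fixed, and to vary the number $n$ of atoms in an internal state for which the second well is resonant. For the three-dimensional many-body Schrödinger equation with state-independent repulsion, we prove that the splitting is $\sqrt n$ times that for one such atom, with a relative error exponentially small in the well separation. The result holds for every $N$, under a sign condition on the charging energies. It requires neither weak interactions nor a truncation to a few modes. We also prove that the usual protocol cannot be scaled up: if $N$ is varied and the bias acts in a bounded region, the enhancement stays below a constant independent of $N$.

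## I. Introduction

Optical tweezers and lattices can hold a known number of atoms in their motional ground state, so that predictions of Bose statistics can be tested atom by atom. One such prediction concerns the *interaction blockade* [1]. Repulsion keeps a second atom out of one side of a double well, and on resonance exactly one of $N$ atoms moves back and forth. For bosons the frequency should be enhanced by $\sqrt N$.

The corresponding factor is well established in the Rydberg blockade [2]. For tunneling atoms it is harder to isolate. Adding an atom moves the resonance, and the bias that restores it deforms the trap [3]. Interactions also deform the orbitals and induce extra hopping [4].

Cosme, Andersen and Brand [5] addressed the first difficulty with an asymmetric double well whose bias acts far from the barrier. Their simulations give splittings of 240.14, 336.46 and 395.62 Hz for $N=1,2,3$. The last two fall short of the $\sqrt N$ law by 0.9% and 4.9%. They left the discrepancy at $N=3$ open and suggested that more beams could give access to larger $N$. We know of no later double-well scheme that goes further.

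Here we remove both difficulties by a symmetry. The atoms have an *active* and a *spectator* internal state, and only active atoms are resonant with the left well. Converting spectators into active atoms leaves the spatial ground state in the right well unchanged. All interaction effects then enter through one common amplitude, which cancels from frequency ratios. We prove that the square-root law becomes exact at large separation, for every atom number. We also prove that the enhancement must saturate in any protocol that varies $N$ and retunes a bounded part of the trap.

The closest earlier idea is Mølmer's matter-wave Jaynes–Cummings model [6]. It uses active and passive internal states in a single-mode description of photoassociation, and notes that interactions may distort the $\sqrt n$ couplings. Blockaded traps coupled to a condensate were studied in Ref. [7]. The counting behind our result is Dicke's [8], and the polarized ground state of bosons with spin-independent forces is treated in Ref. [9]. Our tunneling amplitude is of Bardeen's type, which Rontani applied to interacting atoms [10]. Rigorous double-well results exist for one particle [11] and for bosons in the mean-field limit [12]. Our contributions are the proof of the square-root law for a fully correlated continuum system, and the saturation bound.

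Section II introduces the idea in the Bose-Hubbard model. Section III defines the continuum problem and states the two theorems. Section IV discusses implementation and limitations. The proofs are in the appendices.

## II. Bose-Hubbard model

We use units in which $\hbar$ and twice the atomic mass equal one. The two-mode Hamiltonian is

$$
\hat H=-J(\hat b_L^\dagger\hat b_R+\hat b_R^\dagger\hat b_L)+\sum_{\nu=L,R}\Big[\frac{U_\nu}{2}\hat n_\nu(\hat n_\nu-1)+\epsilon_\nu\hat n_\nu\Big].
\tag{1}
$$

The states with zero and one atom on the left are degenerate when $\epsilon_L-\epsilon_R=(N-1)U_R$. Their splitting is [5]

$$
\Delta E\approx2\sqrt N J\left[1-\frac{(N^2-1)J^2}{2N(U_L+U_R)^2}\right].
\tag{2}
$$

For the parameters of Ref. [5] at $N=3$, the bracket accounts for only 1.1% of the 4.9% deficit. This correction disappears as the blockade improves. A dependence of $J$ on $N$ need not disappear.

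Suppose now that $n$ of the $N$ atoms are active, that $U_R$ is state independent, and that the left well is detuned for spectators. The resonance condition involves only $N$, while the hopping matrix element is $-\sqrt nJ$. One trap setting therefore serves all $n$.

In Eq. (1) this conclusion rests on every atom occupying one rigid orbital. We now show that it survives without that assumption.

## III. Interaction blockade in a state-selective double well

### A. Trap and resonance condition

Let $x\in\mathbb R^3$. The right well is a real potential $V(x)$. The left well is $-v_d(x)=-v(x-\mathbf d)$, with $v\ge0$ and separation $d=|\mathbf d|$. Its one-atom ground state $\phi_L>0$ has energy $-\kappa^2<0$. Spectators feel the shallower well $-s\,v_d$, with $0\le s<1$.

The pair potential $w\ge0$ is even and state independent, and $w(x)\ge w_0>0$ for $|x|\le\ell$. We assume that $|V|$, $v$ and $w$ are bounded by a constant times $e^{-3\kappa|x|}$. This includes Gaussian and finite-range potentials of any height.

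For $M$ atoms in the right well alone,

$$
H^R_M=\sum_{i=1}^M\big[-\nabla_i^2+V(x_i)\big]+\sum_{i<j}w(x_i-x_j).
\tag{3}
$$

Let $\mathcal E_M$ be the bottom of its spectrum, with $\mathcal E_0=0$. The double well with $n$ active atoms is described by

$$
H_n=H^R_N-\sum_{i=1}^N s_i\,v_d(x_i),\qquad
s_i=\begin{cases}1,&i\le n,\\ s,&i>n.\end{cases}
\tag{4}
$$

It acts on functions symmetric separately in the first $n$ and the last $N-n$ coordinates. For $n=N$ this is the usual single-component problem.

The trap is tuned once, so that

$$
\mathcal E_N-\mathcal E_{N-k}\le-k\kappa^2\quad(1\le k\le N),\qquad\text{with equality for }k=1.
\tag{5}
$$

The equality is the tunneling resonance. The inequalities are the continuum form of $U_R\ge0$. They hold whenever the addition energies $\mathcal E_M-\mathcal E_{M-1}$ increase with $M$, as they do for weak repulsion by first-order perturbation theory. For $N=2$ they hold for every $w\ge0$, because $\mathcal E_2\ge2\mathcal E_1$. We do not assume that $w$ is small.

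We use two standard facts [13]. For $w\ge0$, the Hunziker–van Winter–Zhislin theorem places the bottom of the essential spectrum of $H^R_M$ at $\mathcal E_{M-1}$. An isolated ground state is simple and strictly positive, even when no exchange symmetry is imposed.

By Eq. (5), $H_N^R$ and $H^R_{N-1}$ therefore have isolated normalized ground states $\Psi_N,\Psi_{N-1}>0$, with $\Psi_0=1$. Being unique and positive, they are symmetric under *all* permutations.

### B. Splittings and coherent oscillations at fixed atom number

The resonant states are

$$
A=\Psi_N,\qquad B=\frac1{\sqrt n}\sum_{i=1}^nB_i,\qquad B_i=\phi_L(x_i)\,\Psi_{N-1}(\hat x_i),
\tag{6}
$$

where $\hat x_i$ denotes all coordinates except $x_i$. Define the orbital of the departing atom and its tunneling amplitude by

$$
\chi_N(x)=\int\Psi_{N-1}(Y)\,\Psi_N(x,Y)\,dY,\qquad J_N=\int v_d\,\phi_L\,\chi_N\,dx.
\tag{7}
$$

Since $A$ is totally symmetric, $\langle B_i|v_d(x_i)|A\rangle=J_N$ for every active atom. The amplitude $J_N$ contains all correlations in the right well, and it does not depend on $n$.

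Write $\varepsilon=e^{-\kappa d}$. Constants in $O(\cdot)$ may depend on $N$, $s$, the potentials and the chosen exponents, but not on $d$, the time $t$, or the perturbation in (c).

**Theorem 1.** *Assume Eq. (5). For all sufficiently large $d$ and every $1\le n\le N$, the following hold.*

*(a) The two lowest levels of $H_n$ lie below the rest of the spectrum by a margin independent of $d$. Their splitting is*

$$
\Delta E_n=2\sqrt n\,J_N+O(\varepsilon^2).
\tag{8}
$$

*For each $\alpha>\kappa$ there is $c_\alpha>0$ with $J_N\ge c_\alpha e^{-\alpha d}$. Hence, for each $\beta<\kappa$,*

$$
\frac{\Delta E_n}{\Delta E_1}=\sqrt n\,\big[1+O(e^{-\beta d})\big].
\tag{9}
$$

*(b) In norm,*

$$
e^{-i(H_n-\mathcal E_N)t}A=\cos(\sqrt nJ_Nt)\,A+i\sin(\sqrt nJ_Nt)\,B+O(\varepsilon+\varepsilon^2|t|).
\tag{10}
$$

*This also holds for $n=0$, with $B=0$.*

*(c) Add to $H_n$ a real potential $W(x_1,\dots,x_N)$, symmetric within each internal state, with $\xi=\sup|W|$ sufficiently small. Then*

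$$
\Delta E_n=\sqrt{4nJ_N^2+\delta_n^2}+O\big((\varepsilon+\xi)^2\big),\qquad
\delta_n=\langle B|W|B\rangle-\langle A|W|A\rangle .
\tag{11}
$$

The proof is in Appendices A and B.

Taking $n=N$ shows that the factor $\sqrt N$ is asymptotically exact for the ordinary single-component oscillation. The correct reference is one tagged atom in the same cloud, rather than a lone atom in a retuned trap. Part (c) shows that bias errors and state-dependent interactions act at leading order as a detuning. They change the splitting only at second order.

A single pulse reveals all the frequencies. Prepare $N$ spectators in $\Psi_N$, and apply a fast global rotation that makes each atom active with probability $p$. The spatial state remains $A$, and $n$ is conserved afterward.

By Eq. (A2), $A$ has weight $O(\varepsilon)$ on configurations with an atom in the left half-space, and $B$ has weight $O(\varepsilon)$ on the remaining ones. The probability of finding an atom on the left is therefore

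$$
P_L(t)=\sum_{n=0}^N\binom Nn p^n(1-p)^{N-n}\sin^2(\sqrt nJ_Nt)+O(\varepsilon+\varepsilon^2|t|).
\tag{12}
$$

This is the Jaynes–Cummings signal. It is valid for exponentially many periods, and no trap parameter changes during the sequence.

### C. Saturation when the atom number is varied

We now consider the usual protocol in its most favorable form, where retuning leaves the left well and the barrier exactly unchanged.

Fix $v$, $w$ and a right well $V^{(1)}$ that is resonant for one atom, with ground state $\chi_1$. Choose $R$ such that $V^{(1)}+\kappa^2\ge0$ for $|x|>R$. For $N$ atoms, allow *any* bounded potential $V^{(N)}$ that equals $V^{(1)}$ for $|x|>R$ and satisfies Eq. (5). Let $\Delta E^{(N)}$ be its splitting with all atoms active, and put $a_0=\min(\ell,w_0\ell^3)$.

**Theorem 2.** *There is a numerical constant $C_0$ such that, for every $L\ge\ell$, every $N$ and every such $V^{(N)}$,*

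$$
\limsup_{d\to\infty}\left(\frac{\Delta E^{(N)}}{\Delta E^{(1)}}\right)^2\le N_*,\qquad
N_*=\frac{C_0}{a_0L^2\,\min_{|x|=R+2L}\chi_1(x)^2}.
\tag{13}
$$

The proof is in Appendix C. Since $N_*$ does not depend on $N$, the $\sqrt N$ law fails for $N>N_*$, however many beams shape the bias inside the region. At fixed chemical potential, repulsion limits the density at the entrance to the barrier, and additional atoms cannot raise it indefinitely.

For a square repulsive potential of any height, $a_0$ is comparable to the scattering length. If the well size and $1/\kappa$ are both of order $L$, then $\chi_1^2\sim L^{-3}$ in Eq. (13), and $N_*\sim L/a_0$.

A solvable model illustrates the crossover. Take atoms on a half-line with repulsion $2\lambda\delta(x_i-x_j)$ and boundary condition $\partial_i\Psi=-[\kappa+(N-1)\lambda]\Psi$ at $x_i=0$. Substitution shows that the ground state is the Bethe state [14]

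$$
\exp\Big\{-\sum_j[\kappa+(N-j)\lambda]x_j\Big\},\qquad x_1<\dots<x_N.
$$

Its squared norm is $\prod_{j=0}^{N-1}(2\kappa+j\lambda)^{-1}$. The state with one atom fewer follows from $N\to N-1$ and $\kappa\to\kappa+\lambda$. Dividing the norms gives

$$
\lim_{x\to\infty}\frac{N\chi_N(x)^2}{\chi_1(x)^2}=N\,\frac{2\kappa+\lambda}{2\kappa+N\lambda}.
\tag{14}
$$

The deficit begins at $N=2$, and the ratio saturates at $1+2\kappa/\lambda$. This singular model lies outside our hypotheses, so we claim Eq. (14) only for the tail amplitudes.

## IV. Discussion and Outlook

The two theorems distinguish two ways of measuring bosonic enhancement. Varying the total atom number mixes statistics with changes of the interacting state, and the enhancement eventually saturates. Varying the internal-state population at fixed total number gives $\sqrt n$ for all $n\le N$, with no retuning. The results are consistent because $J_N$ itself decreases at large $N$, so the reference oscillation becomes slower.

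A possible implementation uses the $F=1$ manifold of $^{87}$Rb, with $m_F=1$ active and $m_F=0$ as spectator. A circularly polarized left tweezer supplies the state dependence, and a quadratic Zeeman shift suppresses spin-changing collisions. At low field, rotational symmetry makes the active–active and active–spectator scattering lengths equal. The spectator–spectator value differs by about 0.5% [15]. In a single-orbital estimate this difference gives $\delta_n=0$, since tunneling does not change the number of spectator pairs.

The results have limits. The error constants in Theorem 1 depend on $N$, and we have not simulated a specific trap. Our decay assumption omits the algebraic axial tail of a focused beam, and the large-separation limit excludes the over-the-barrier regime noted in Ref. [5]. Theorem 2 does not predict the size of the 4.9% deficit found there. The lemma in Appendix B holds for arbitrary traps, so it could be used to bound the error at realistic separations once its inputs are computed.

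## Appendix A: Tails of the ground states

The two bounds below adapt standard methods for bound-state tails [16]. Put

$$
q(x)=\frac{e^{-\kappa|x|}}{1+|x|},\qquad G_\kappa(x)=\frac{e^{-\kappa|x|}}{4\pi|x|},\qquad u_M(x)=\|\Psi_M(x,\cdot)\|_2 .
$$

The Cauchy–Schwarz inequality gives $0<\chi_N\le u_N$.

*Upper bound.* Let $M\ge1$ be $N$ or $N-1$. Equation (5) gives $\mathcal E_{M-1}-\mathcal E_M\ge\kappa^2$. Since $w\ge0$ and $\Psi_M>0$,

$$
(-\nabla_1^2+H^R_{M-1}-\mathcal E_M)\Psi_M\le|V(x_1)|\Psi_M,
\tag{A1}
$$

where $H^R_{M-1}$ acts on the other atoms. The inverse of the operator on the left is

$$
\int_0^\infty e^{\sigma\nabla_1^2}\,e^{-\sigma(H^R_{M-1}-\mathcal E_M)}\,d\sigma .
$$

It preserves positivity, and its second factor has norm at most $e^{-\sigma\kappa^2}$. Taking the norm over the other coordinates gives $u_M\le G_\kappa*(|V|u_M)$.

As $G_\kappa\in L^2$, the function $u_M$ is bounded. Then $|V|u_M\le CG_{2\kappa}$, and $G_\kappa*G_{2\kappa}=(G_\kappa-G_{2\kappa})/3\kappa^2\le Cq$. The same argument applies to the left well, so

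$$
u_N(x),\ u_{N-1}(x)\le Cq(x),\qquad\phi_L(x)\le Cq(x-\mathbf d).
\tag{A2}
$$

We need three elementary estimates:

$$
\int q(x)q(x-\mathbf d)\,dx\le\frac{2\pi\varepsilon}{\kappa},\qquad
\int q(x)^2q(x-\mathbf d)^2dx\le C\varepsilon^2,\qquad
f*q^2\le Cq^2,
$$

the last for any $0\le f\le Ce^{-3\kappa|x|}$. The first follows from $G_\kappa*G_\kappa=e^{-\kappa|x|}/8\pi\kappa$. The second follows from $|x|+|x-\mathbf d|\ge d$ and the integrability of $(1+|x|)^{-4}$. The third follows from $q(y)\le q(x)\,e^{\kappa|x-y|}(1+|x-y|)$.

With Eq. (A2) they give, for $i\ne j$,

$$
\langle A|B_i\rangle=O(\varepsilon),\qquad
\langle B_i|B_j\rangle\le\Big(\int\phi_Lu_{N-1}\Big)^2=O(\varepsilon^2),\qquad
\langle A|v_d(x_i)|A\rangle=O(\varepsilon^2),
\tag{A3}
$$

and

$$
\langle B_i|f|B_i\rangle=O(\varepsilon^2)\qquad\text{for }f=|V(x_i)|,\ w(x_i-x_j),\ v_d(x_j).
\tag{A4}
$$

In particular, $J_N\le\|v\|_\infty\langle A|B_1\rangle=O(\varepsilon)$.

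*Lower bound.* Fix $\alpha>\kappa$, and choose $0<\delta<\kappa^2$ with $\kappa^2+2\delta\le\alpha^2$. Let $\Theta\ge0$ be the Dirichlet ground state of $H^R_{N-1}$ on $\{|x_j|<\rho,\ j\ge2\}$, with $\Theta=1$ if $N=1$. For large $\rho$ its energy is at most $\mathcal E_{N-1}+\delta$. Next choose $\rho'$ so large that $|V(x_1)|+\sum_{j\ge2}w(x_1-x_j)\le\delta$ on

$$
\Omega=\{|x_1|>\rho',\ |x_j|<\rho\ \text{for }j\ge2\}.
$$

On $\Omega$, the function $\Xi=G_\alpha(x_1)\Theta$ satisfies $(H^R_N-\mathcal E_N)\Xi\le0$. The quadratic form of $H^R_N-\mathcal E_N$ on $H_0^1(\Omega)$ is at least $\kappa^2-\delta>0$.

The state $\Psi_N$ is continuous and positive, and $\Theta$ is bounded. Hence $c\,\Xi\le\Psi_N$ near $|x_1|=\rho'$ for some $c>0$, and $f=(c\,\Xi-\Psi_N)_+$ belongs to $H^1_0(\Omega)$. Testing the differential inequality for $c\,\Xi-\Psi_N$ with $f$ gives $(\kappa^2-\delta)\|f\|^2\le0$. Thus $\Psi_N\ge c\,\Xi$ throughout $\Omega$.

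It follows that $\chi_N(x)\ge c\langle\Psi_{N-1}|\Theta\rangle G_\alpha(x)$ for $|x|>\rho'$. Inserting this in Eq. (7) gives $J_N\ge c'e^{-\alpha d}/d$. Since $\alpha>\kappa$ is arbitrary, this is the lower bound in Theorem 1(a).

## Appendix B: Reduction to two levels

Put $K=H_n+W-\mathcal E_N$. Let $P$ project onto the span of $A$ and $B$, and let $\bar P=1-P$.

*Gap.* Choose smooth functions $f_L,f_R\ge0$ of $x\cdot\mathbf d/d^2$ with $f_L^2+f_R^2=1$. Each equals one near its own well, and they switch in the middle third of the separation. For $S\subset\{1,\dots,N\}$ put

$$
F_S=\prod_{i\in S}f_L(x_i)\prod_{i\notin S}f_R(x_i).
$$

Let $H_S$ be the Hamiltonian in which the atoms in $S$ feel only the left well and each other, and the remaining atoms feel only the right well and each other.

The IMS localization formula [13] reads $H_n=\sum_SF_SH_nF_S-\sum_S|\nabla F_S|^2$, and the last sum is $O(d^{-2})$. The omitted well potentials are $o(1)$ on the support of $F_S$, and the omitted repulsion is nonnegative. Hence

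$$
H_n\ge\sum_SF_SH_SF_S-o(1).
\tag{B1}
$$

There is a $g>0$, independent of $d$, for which the following bounds hold.

1. For $S=\emptyset$, we have $H_S-\mathcal E_N\ge g(1-|A\rangle\langle A|)$, because the ground state is simple and isolated.
2. For $S=\{i\}$ with $i$ active, the same holds with $B_i$ in place of $A$, by the resonance condition.
3. For $S=\{i\}$ with $i$ a spectator, $-\nabla^2-sv\ge-s\kappa^2$ gives $H_S-\mathcal E_N\ge(1-s)\kappa^2\ge g$.
4. For $|S|=k\ge2$, we have $H_S-\mathcal E_N\ge g$.

To verify the last bound, note that the right cluster has energy at least $\mathcal E_N+k\kappa^2$ by Eq. (5). The left cluster has energy at least that of $k$ active atoms, which is strictly above $-k\kappa^2$. Otherwise the one-atom gap would force a minimizing sequence to converge, up to phases, to $\phi_L^{\otimes k}$. That state has positive interaction energy, a contradiction.

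If $\Psi=\bar P\Psi$, exchange symmetry makes $\Psi$ orthogonal to $A$ and to each $B_i$ with $i\le n$. Moreover, $\|(F_\emptyset-1)A\|$ and $\|(F_{\{i\}}-1)B_i\|$ tend to zero. Equation (B1) then gives

$$
\bar PK\bar P\ge\gamma\bar P,\qquad\gamma=g/2,
\tag{B2}
$$

for large $d$ and $\xi\le g/4$.

*Matrix elements.* The eigenvalue equations give

$$
(H_n-\mathcal E_N)A=-\sum_js_jv_d(x_j)A,
$$

$$
(H_n-\mathcal E_N)B_i=\Big\{V(x_i)+\sum_{j\ne i}\big[w(x_i-x_j)-s_jv_d(x_j)\big]\Big\}B_i .
$$

The potentials are bounded, so both vectors have norm $O(\varepsilon)$ by Eqs. (A3) and (A4). The same equations show that the diagonal elements in $A$ and $B_i$ are $O(\varepsilon^2)$.

All these states are positive, so any bounded potential $f$ satisfies $|\langle B_j|f|B_i\rangle|\le\|f\|_\infty\langle B_j|B_i\rangle=O(\varepsilon^2)$ for $j\ne i$. Likewise $\langle A|W|B\rangle=O(\xi\varepsilon)$. For $j\ne i$, the Cauchy–Schwarz inequality gives $\langle B_i|v_d(x_j)|A\rangle=O(\varepsilon^2)$. Therefore

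$$
\langle B|H_n-\mathcal E_N|A\rangle=-\sqrt nJ_N+O(\varepsilon^2).
$$

The Gram matrix of $A$ and $B$ is $1+O(\varepsilon)$. After symmetric orthonormalization, $h=PKP$ has the matrix

$$
h=\begin{pmatrix}\langle A|W|A\rangle&-\sqrt nJ_N\\-\sqrt nJ_N&\langle B|W|B\rangle\end{pmatrix}+O\big(\varepsilon(\varepsilon+\xi)\big),
\qquad r:=\|\bar PKP\|=O(\varepsilon+\xi).
\tag{B3}
$$

The remaining step is a standard block estimate, which we prove for completeness.

**Lemma.** *Let $K$ be self-adjoint, and let $P$ be a projector of finite rank $k$ with range in the domain of $K$. Suppose that $\bar PK\bar P\ge\gamma\bar P$ with $\gamma>0$, and that the eigenvalues $h_1\le\dots\le h_k$ of $h=PKP$ are below $\gamma/2$. Put $r=\|\bar PKP\|$. Then the spectrum of $K$ below $\gamma/2$ consists of exactly $k$ eigenvalues $\lambda_j$, and*

$$
h_j-\frac{2r^2}\gamma\le\lambda_j\le h_j,\qquad
\|(e^{-iKt}-e^{-iht})P\|\le\frac{2r}\gamma\,(2+r|t|).
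\tag{B4}
$$

*Proof.* The inequality $2r\|u\|\|y\|\le(2r^2/\gamma)\|u\|^2+(\gamma/2)\|y\|^2$, with $u=P\Psi$ and $y=\bar P\Psi$, gives

$$
K\ge(h-2r^2/\gamma)P+(\gamma/2)\bar P.
$$

The min–max principle, with the range of $P$ as trial space for the upper bounds, proves the spectral claims.

Next define

$$
X=-\int_0^\infty e^{-\sigma\bar PK\bar P}\,\bar PKP\,e^{\sigma h}\,d\sigma .
$$

It satisfies $\|X\|\le2r/\gamma$ and $\bar PK\bar PX-Xh=-\bar PKP$. Hence $K(P+X)-(P+X)h=PKX$, which has norm at most $r\|X\|$. Duhamel's formula gives

$$
\|e^{-iKt}(P+X)-(P+X)e^{-iht}\|\le r\|X\|\,|t|.
$$

Removing the two terms containing $X$ costs at most $2\|X\|$. ∎

Equations (B2)–(B4) give Eq. (11), and Eq. (8) when $W=0$. Dividing by the lower bound on $J_N$ from Appendix A gives Eq. (9).

For $W=0$, replacing $h$ by the explicit matrix in Eq. (B3) changes the propagator by $O(\varepsilon^2|t|)$. The orthonormalization changes the basis by $O(\varepsilon)$. This proves Eq. (10). For $n=0$ the same argument applies with $P=|A\rangle\langle A|$. Theorem 1 follows. ∎

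## Appendix C: Density bound outside the well

We prove a many-body analog of the Keller–Osserman bound [17], using a local repulsion estimate in the spirit of Ref. [18]. In steps 1 to 3, $c$ and $C$ are numerical constants.

Write $\Psi=\Psi_N$ and $V=V^{(N)}$. For a cube $Q$, let $m(Q)=N\int_Qu_N^2$ be the mean number of atoms in it. Define the local energy

$$
T(Q)=\sum_i\int\mathbf 1_Q(x_i)\Big[|\nabla_i\Psi|^2+\sum_{j\ne i}w(x_i-x_j)\Psi^2\Big].
$$

Both quantities are additive over disjoint cubes.

*Step 1: Local repulsion.* We claim that a cube of side $L\ge\ell$ with $m=m(Q)\ge2$ satisfies

$$
T(Q)\ge c\,a_0\,m^2/L^3 .
\tag{C1}
$$

First take a cube $Q'$ of side $l\ge\ell/3$ and a point $y\in Q'$. The set $D=\{x\in Q':|x-y|\le\ell\}$ has volume comparable to $\ell^3$. For a real $f\in H^1(Q')$ with mean $\bar f$, Hölder's inequality gives

$$
|D|\,\bar f^{\,2}\le2\int_Df^2+2|D|^{2/3}\|f-\bar f\|_6^2 .
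$$

We also have the Sobolev–Poincaré inequalities $\|f-\bar f\|_6\le C\|\nabla f\|_2$ and $\|f\|_2^2\le l^3\bar f^{\,2}+Cl^2\|\nabla f\|_2^2$. Together they imply

$$
\int_{Q'}\big[|\nabla f|^2+w(x-y)f^2\big]dx\ge\frac{c\,a_0}{l^3}\int_{Q'}f^2dx .
$$

Apply this in the variable $x_i$ whenever another atom lies in $Q'$, and sum over $i$. Every atom in $Q'$ is counted unless it is alone, so

$$
T(Q')\ge c\,a_0\,l^{-3}\,[m(Q')-1].
\tag{C2}
$$

If instead $l\le\ell/2$, every pair in $Q'$ has interaction at least $w_0$. Jensen's inequality then gives

$$
T(Q')\ge w_0\,[m(Q')^2-m(Q')].
\tag{C3}
$$

Now put $k=\lfloor(m/2)^{1/3}\rfloor$ and $k_0=\lceil2L/\ell\rceil$. Then $m/16\le k^3\le m/2$ and $k_0\le3L/\ell$.

If $k\le k_0$, divide $Q$ into $k^3$ equal cubes. Summing Eq. (C2) gives $T(Q)\ge c\,a_0k^3(m-k^3)/L^3\ge c\,a_0m^2/(32L^3)$.

If $k>k_0$, divide $Q$ into $k_0^3$ equal cubes. Equation (C3) and the Cauchy–Schwarz inequality give $T(Q)\ge w_0(m^2/k_0^3-m)\ge w_0\ell^3m^2/(54L^3)$. This proves Eq. (C1).

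*Step 2: Local energy balance.* Let $\zeta$ be a real Lipschitz function with compact support in $|x|>R$. Test the Schrödinger equation with $\zeta(x_1)^2\Psi$. Since $H^R_{N-1}-\mathcal E_N\ge\kappa^2$ and $V+\kappa^2\ge0$ on the support,

$$
\int\zeta^2\Big[|\nabla_1\Psi|^2+\sum_{j\ge2}w(x_1-x_j)\Psi^2\Big]\le-2\int\zeta\Psi\,\nabla\zeta\cdot\nabla_1\Psi .
$$

The right side is at most $\frac12\int\zeta^2|\nabla_1\Psi|^2+2\int|\nabla\zeta|^2\Psi^2$. Hence

$$
\int\zeta^2\Big[|\nabla_1\Psi|^2+\sum_{j\ge2}w(x_1-x_j)\Psi^2\Big]\le4\int|\nabla\zeta|^2u_N^2\,dx .
\tag{C4}
$$

*Step 3: Iteration.* Fix $x_0$ with $|x_0|\ge R+2L$. The cubes $Q_j$ centered at $x_0$ with sides $(2-2^{-j})L$, for $j\ge0$, all lie in $|x|>R$. Write $m_j=m(Q_j)$.

Choose $\zeta=1$ on $Q_j$ and $\zeta=0$ outside $Q_{j+1}$, with $|\nabla\zeta|\le2^{j+2}/L$. Multiplying Eq. (C4) by $N$ gives $T(Q_j)\le4^{j+3}m_{j+1}/L^2$.

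If $m_0\ge2$, then Eq. (C1) gives $m_j^2\le\Lambda4^jm_{j+1}$ for all $j$, with $\Lambda=CL/a_0$. Iterating and using $m_j\le N$, we obtain

$$
m_0\le\prod_{j\ge0}(\Lambda4^j)^{2^{-j-1}}=4\Lambda .
$$

Since $L/a_0\ge1$, the bound $m_0\le CL/a_0$ also holds when $m_0<2$. It is independent of $N$ and of the potential inside $|x|\le R$.

*Step 4: Comparison of the tails.* Projecting the Schrödinger equation onto $\Psi_{N-1}$ gives

$$
(-\nabla^2+V+\kappa^2)\chi_N(x)=-\int\Psi_{N-1}(Y)\sum_jw(x-y_j)\,\Psi_N(x,Y)\,dY\le0 .
\tag{C5}
$$

Thus $\chi_N$ is subharmonic for $|x|>R$. Apply the mean-value inequality on the ball of radius $L/2$ about $x_0$, and use $\chi_N\le u_N$. This gives

$$
N\chi_N(x_0)^2\le\frac{6\,m_0}{\pi L^3}\le\frac{C_0}{a_0L^2}.
\tag{C6}
$$

By the definition of $N_*$, the function $\sqrt N\chi_N-\sqrt{N_*}\,\chi_1$ is nonpositive on the sphere $|x|=R+2L$. It tends to zero at infinity. Outside the sphere, $\chi_1$ solves the homogeneous form of Eq. (C5), so the difference is subharmonic wherever it is positive. The maximum principle gives

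$$
\sqrt N\,\chi_N\le\sqrt{N_*}\,\chi_1\qquad(|x|\ge R+2L).
$$

The interior of the sphere contributes $O(\varepsilon^4)$ to $J_N$, because $v_d=O(\varepsilon^3)$ and $\phi_L=O(\varepsilon)$ there. Hence $\sqrt NJ_N\le\sqrt{N_*}\,J_1+O(\varepsilon^4)$. Theorem 1(a), applied to both traps, now gives Eq. (13). ∎
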